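\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{hyp}{Hypothesis}
\newtheorem{Def}{Definition}
\newtheorem{Rem}{Remark}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}

\newcommand{\T}{\mathbb{T}^d}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\dv}{\operatorname{div}}

\title[Particles jumping on measurable sets]{Fokker-Planck equations of particles jumping on arbitrary measurable sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the density of Brownian particles which jump by prescribed vectors when they meet prescribed subsets of space-time. Bertucci gave a variational formulation for this density and conjectured that its solution is unique without regularity assumptions on the sets. Under a condition which excludes infinite chains of jumps, we describe all the non-negative variational solutions. For one jump, or for several separated jumps, we deduce a necessary and sufficient condition for uniqueness. The conjecture fails for a union of two cylinders, and it holds for all sets which are non-increasing in time. We also give a formulation which has at most one solution for every measurable set, and we prove that the whole family of penalized densities converges to it.
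\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{General introduction}
A mean field game \cite{LL,HMC} couples an equation for the value function of a player with a Fokker-Planck equation for the density of players. When the players use impulse controls \cite{BL}, the second equation has to describe Brownian particles which are displaced instantaneously when they reach some region. This region comes from an optimization problem and little is known about its geometry. One is thus led to regions which are merely measurable.

Bertucci \cite{B} introduced a penalization and a variational formulation of this equation. His uniqueness theorem concerns regions which are Lipschitz or non-decreasing in time. He conjectured that uniqueness holds more generally, and he pointed to decreasing regions as the difficulty \cite[Section 2.5]{B}. (All our references to \cite{B} are to the arXiv version.) We answer this question here, and we are not aware of earlier progress on it. Other aspects of mean field games of impulse control are studied in \cite{BCG,ALS}. The heat equation in a time dependent domain is treated under monotonicity or regularity assumptions in \cite{GS,BHL,CNO}, and its penalization in \cite{ABL}.

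\subsection{The density of jumping particles}
We fix $\nu,T>0$ and a probability density $m_0$ on $\T$, and we write $Q=[0,T)\times\T$. The possible jumps form a finite set $K\subset\T$. For each $\xi\in K$ we are given a bounded Borel function $V_\xi\geq0$ on $Q$. The particles must make the jump $\xi$ on $A_\xi=\{V_\xi>0\}$, and we set $A=\cup_\xi A_\xi$. Translations always act on the space variable, and $D_\xi w(t,x)=w(t,x+\xi)-w(t,x)$. The penalized equation of \cite{B} is
\begin{equation}\label{pen}
\partial_t m_\epsilon-\nu\Delta m_\epsilon+\frac1\epsilon\sum_{\xi\in K}\big(V_\xi m_\epsilon-(V_\xi m_\epsilon)(t,x-\xi)\big)=0,\qquad m_\epsilon(0)=m_0 .
\end{equation}
It has a unique mild solution in $C([0,T],L^1)$. The model case is $K=\{\xi\}$, $V_\xi=\1_A$.

Let $H=L^2((0,T),H^1(\T))\cap H^1((0,T),H^{-1}(\T))$ and $H_0=\{w\in H:w(T)=0\}$. We write $L^2(H^1)$ for the first of these spaces, and similarly for the others. We set
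\[
L_m(w)=\int_0^T\langle-\partial_t w-\nu\Delta w,m\rangle\,dt-\int_{\T}w(0)m_0 .
\]

\begin{Def}\label{defvar}
Let $m_0\in L^2(\T)$. A non-negative $m\in L^2(H^1)$ is a variational solution if $m=0$ a.e.\ on $A$ and
\begin{equation}\label{VI}
L_m(w)\geq0\quad\text{for all }w\in H_0\text{ such that }D_\xi w\geq0\text{ a.e.\ on }A_\xi\text{ for every }\xi\in K.
\end{equation}
\end{Def}

Each of the next two hypotheses excludes infinite chains of jumps.

\begin{hyp}\label{h1}
There exists $u\in H$ such that $D_\xi u\leq-1$ a.e.\ on $A_\xi$ for every $\xi\in K$.
\end{hyp}

\begin{hyp}\label{h2}
There exists $u\in C([0,T]\times\T)$ such that $D_\xi u\leq-1$ a.e.\ on $A_\xi$ for every $\xi\in K$.
\end{hyp}

Hypothesis \ref{h2} implies Hypothesis \ref{h1}, by smoothing. So do the standing assumptions of \cite{B}. For one jump these ask for a bounded $u\in L^2(H^2)\cap H^1(L^2)$ with $u(T)=0$ and $D_\xi u=-k$ on $A$, where the cost $k$ is bounded below by a positive constant. Subtracting this $u$ from the test functions of \cite{B} gives (\ref{VI}). Thus Definition \ref{defvar} is \cite[Definition 1]{B} for one jump, and it is the property stated in the existence theorem of \cite[Section 3.2]{B} for several jumps, except that we require $m\geq0$.

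\begin{Rem}
Without the sign condition, uniqueness already fails for one jump and $A=[t_0,t_1]\times E$, where $E$ is a ball and $t_1<T$. Take $g\geq0$ in $L^2$, supported in $E$. One can then add to any solution the heat flow started at time $t_1$ from $g(\cdot-\xi)-g$.
\end{Rem}

\subsection{The question of uniqueness}
Let $W$ be a Brownian motion in $\mathbb R^d$ with generator $\nu\Delta$ and $W_0=0$. For a Borel set $S\subset Q$, let $S^\pm$ be the set of points $(t,x)\in Q$ such that, almost surely,
\[
\int_0^\delta\1_S(t\pm s,x+W_s)\,ds>0\quad\text{for all }\delta>0 .
\]
At the other points this event has probability $0$, by Blumenthal's law. We set $S^*=S^+\cup S^-$. These sets are Borel, are contained in $\overline S$, and do not change if $S$ is modified on a null set. The set $S^-$ does not meet $\{t=0\}$. For a cylinder $S=[t_0,t_1]\times E$ over a closed ball, with $t_0<t_1<T$, we have $S^+=[t_0,t_1)\times E$ and $S^-=(t_0,t_1]\times E$.

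\begin{hyp}\label{h3}
The sets $A_\xi^*$, $\xi\in K$, are pairwise disjoint.
\end{hyp}

This always holds for one jump. It also holds when the $A_\xi$ have disjoint closures. The set which governs uniqueness is
\[
\Gamma=\bigcup_{\xi\in K}(A_\xi^-\setminus A_\xi^+).
\]
It consists of the points at which a jump region is closing.

In the first part we show that the limit particles jump $\xi$ from $A_\xi^+$ only. Under Hypothesis \ref{h3} alone, this property determines at most one density, and when this density exists the whole family $(m_\epsilon)$ converges to it (Theorem \ref{limit}). For one jump we obtain an exact condition for existence and a minimality principle (Theorem \ref{single}). We also obtain the convergence of $(m_\epsilon)$ for every set allowed in \cite{B} (Proposition \ref{finite}).

In the second part we show that the variational formulation allows jumps from the larger set $A_\xi^*$, and from nowhere else (Theorems \ref{support} and \ref{existence}). This leads to our main result, Theorem \ref{main}.
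\begin{quote}
\emph{Under Hypotheses \ref{h1} and \ref{h3}, there is at most one variational solution if the limit particles almost surely never land in $\Gamma$. Under Hypotheses \ref{h2} and \ref{h3}, a variational solution exists, and it is unique if and only if this condition holds.}
\end{quote}
It follows that the conjecture is true for non-increasing sets (Corollary \ref{cases}) and false in general (Proposition \ref{counter}). Finally, two examples show that Hypothesis \ref{h3} cannot be dropped, and that existence needs more than the assumption made in \cite{B}. Our proofs do not use the results of \cite{B}. We do not treat the stationary problem or the coupled system.

Two appendices contain the results on Brownian trajectories and on the space $H$ that we need. The main new tool is Lemma \ref{test}, which constructs a function of $H$ vanishing exactly on $S^*$.

\part{The limit density}

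In this part we write the equation with jump measures and identify the limit of (\ref{pen}) along trajectories. Here $m_0$ is only assumed to be integrable.

\section{Jump measures and trajectories}

Let $m\in L^1(Q)$ be non-negative and let $\mu=(\mu_\xi)_{\xi\in K}$ be non-negative Radon measures on $Q$. We consider the equation
\begin{equation}\label{bal}
L_m(w)=\sum_{\xi\in K}\int_Q D_\xi w\,d\mu_\xi\quad\text{for all }w\in C_c^\infty(Q).
\end{equation}
The test functions vanish near $t=T$ but not necessarily at $t=0$.

\begin{Def}
A non-negative $m\in L^1(Q)$ is a strict solution (respectively a relaxed solution) if $m=0$ a.e.\ on $A$ and (\ref{bal}) holds for some $\mu$ such that each $\mu_\xi$ is carried by $A_\xi^+$ (respectively by $A_\xi^*$).
\end{Def}

A \emph{trajectory} consists of the following objects, on a filtered probability space satisfying the usual conditions:
\begin{itemize}
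\item a Brownian motion $B=B_0+W$ on $\T$ for this filtration, where $B_0$ has density $m_0$;
\item stopping times $0=\sigma_0\leq\sigma_1\leq\dots\leq T$;
\item $K$-valued variables $\xi_n$, $n\geq1$, with $\xi_n$ measurable at time $\sigma_n$.
\end{itemize}
The equality $\sigma_n=T$ means that there is no $n$-th jump. We set
\[
a_n=\xi_1+\dots+\xi_n,\qquad N_t=\#\{n\geq1:\sigma_n<t\},\qquad X_t=B_t+a_{N_t}\ \text{ if }N_t<\infty .
\]
The $n$-th jump \emph{starts} from $(\sigma_n,B_{\sigma_n}+a_{n-1})$ and \emph{lands} at $(\sigma_n,B_{\sigma_n}+a_n)$. The \emph{jump measure} $\kappa_\xi(S)$ is the expected number of jumps of type $\xi$ which start from $S$. Since $X_t-B_t$ takes countably many values, $X_t$ has a density $m(t)$, which we call the density of the trajectory. If $\E N_t<\infty$ for all $t<T$, It\^o's formula shows that $(m,\kappa)$ solves (\ref{bal}). Lemma \ref{super} gives the converse.

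A trajectory is \emph{admissible} if, almost surely, $N_t<\infty$ for all $t<T$, $(t,X_t)\notin A$ for a.e.\ $t$, and every jump of type $\xi$ starts from $A_\xi^*$. By Lemma \ref{super}, every relaxed solution is the density of an admissible trajectory.

For a Borel set $S\subset Q$ and $a\in\T$, let $Z(S,a)\subset[0,T]$ be the support of the random measure $\1_S(t,B_t+a)\,dt$. We also set
\[
\theta(S,a,s)=\inf\Big\{t\in(s,T):\int_s^t\1_S(r,B_r+a)\,dr>0\Big\},
\]
with the convention $\inf\emptyset=T$. This is the penetration time of Kac's potential theory \cite{S}. It is non-decreasing in $s$, and $\theta(S,a,\theta(S,a,s))=\theta(S,a,s)$. Moreover $\theta(S,a,s)\leq t$ whenever $t>s$ and $t\in Z(S,a)$.

\section{The case of a finite number of possible jumps}

\subsection{The penalized and canonical trajectories}
Let $\mathcal E_{n,\xi}$ be independent exponential variables of mean $1$, independent of $B$. The \emph{penalized trajectory} is defined by
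\begin{equation}\label{pentraj}
\sigma^\epsilon_{n+1}=\min_{\xi\in K}\,\inf\Big\{t\in(\sigma_n^\epsilon,T):\int_{\sigma^\epsilon_n}^tV_\xi(r,B_r+a^\epsilon_n)\,dr>\epsilon\,\mathcal E_{n,\xi}\Big\},
\end{equation}
where $\xi^\epsilon_{n+1}$ is a minimizer. This is the usual construction of a diffusion with bounded jump rates $V_\xi/\epsilon$. Its density is $m_\epsilon$ and its jump measures are $\epsilon^{-1}V_\xi m_\epsilon\,dt\,dx$.

Under Hypothesis \ref{h3}, the \emph{canonical trajectory} is the function of $B$ defined by
\begin{equation}\label{can}
\sigma_{n+1}=\min_{\xi\in K}\theta(A_\xi,a_n,\sigma_n),
\end{equation}
where $\xi_{n+1}$ is the minimizer. By Lemma \ref{paths}(i), almost surely, $(\theta,B_\theta+a_n)\in A_\xi^+$ whenever $\theta=\theta(A_\xi,a_n,\sigma_n)<T$. Hence the minimizer is unique when $\sigma_{n+1}<T$, and the jumps of type $\xi$ start from $A_\xi^+$. By construction, $(t,X_t)\notin A$ for a.e.\ $t$ such that $N_t<\infty$.

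\subsection{Existence and uniqueness of the limit density}
All our uniqueness results rest on the following lemma.

\begin{Lemma}\label{ident}
Assume Hypothesis \ref{h3}. An admissible trajectory coincides almost surely with the canonical trajectory built on the same $B$ in each of the following cases:
\begin{enumerate}
\item[(a)] for every $\xi$, its jumps of type $\xi$ start from $A_\xi^+$;
\item[(b)] the canonical trajectory almost surely never lands in $\Gamma$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Denote the admissible trajectory by $(\sigma_n',\xi_n')$. Suppose that its first $n$ jumps are the canonical ones and that $\sigma_n<T$. The path $B+a_n$ spends no time in $A$ during $(\sigma_n,\sigma'_{n+1})$, so $\sigma'_{n+1}\leq\sigma_{n+1}$. If $\sigma'_{n+1}=T$ we are done. Otherwise set $\xi=\xi'_{n+1}$. Since the minimizer in (\ref{can}) is unique, it suffices to prove
\begin{equation}\label{goal}
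\theta(A_\xi,a_n,\sigma_n)\leq\sigma'_{n+1}.
\end{equation}
By Lemma \ref{paths}(ii) we have $\sigma'_{n+1}\in Z(A_\xi,a_n)$. This gives (\ref{goal}) if $\sigma'_{n+1}>\sigma_n$.

If $\sigma'_{n+1}=\sigma_n$, the jump starts from $z=(\sigma_n,B_{\sigma_n}+a_n)\in A_\xi^*$. In case (a), $z\in A_\xi^+$. In case (b), $z$ is either a point of $\{t=0\}$ or a canonical landing point, so $z\notin\Gamma$ and again $z\in A^+_\xi$. Lemma \ref{paths}(i) then gives (\ref{goal}).
\end{proof}

\begin{Theorem}\label{limit}
Assume Hypothesis \ref{h3}, and let $N$ and $m$ refer to the canonical trajectory.
\begin{enumerate}
\item[(i)] If $t\in[0,T]$ and $N_t<\infty$ almost surely, then $m_\epsilon(t)\to m(t)$ in $L^1(\T)$ as $\epsilon\to0$.
\item[(ii)] A strict solution exists if and only if $\E N_t<\infty$ for all $t<T$. It is then unique and equal to $m$.
\end{enumerate}
\end{Theorem}

\begin{proof}
We claim that, almost surely and for each $n$, $\sigma_n^\epsilon\to\sigma_n$, and for small $\epsilon$ we have $\sigma^\epsilon_n\geq\sigma_n$ and, if $\sigma_n<T$, $a_n^\epsilon=a_n$. Assume this at rank $n$, with $\sigma_n<T$. For small $\epsilon$, the infimum of index $\xi$ in (\ref{pentraj}) is at least $\theta=\theta(A_\xi,a_n,\sigma_n)$. For $t\in(\theta,T)$ we have $\int_{\sigma_n}^tV_\xi(r,B_r+a_n)\,dr>0$, so this infimum is at most $t$ for small $\epsilon$. It therefore converges to $\theta$. The minimizer in (\ref{can}) is unique if $\sigma_{n+1}<T$, so the claim holds at rank $n+1$.

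Let $t>0$ and $n=N_t<\infty$. Then $\sigma_n<t\leq\sigma_{n+1}$, hence $\sigma^\epsilon_n<t\leq\sigma^\epsilon_{n+1}$ and $X^\epsilon_t=X_t$ for small $\epsilon$. Thus $\|m_\epsilon(t)-m(t)\|_{L^1}\leq2\PP(X_t^\epsilon\neq X_t)\to0$, which is (i).

If $\E N_t<\infty$ for all $t<T$, then $(m,\kappa)$ solves (\ref{bal}) and $m$ is a strict solution. Conversely, a strict solution is by Lemma \ref{super} the density of a trajectory as in Lemma \ref{ident}(a), whose jump measures are finite on compact subsets of $Q$. This trajectory is the canonical one.
\end{proof}

\section{The case of a unique possible jump}

Here $K=\{\xi\}$, so Hypothesis \ref{h3} holds for every $A$. The limit can now be characterized without the set $A^+$, as the solution with the fewest jumps. This is analogous to the least action principle for sandpiles \cite{FLP}. We write $Q_t=[0,t)\times\T$.

\begin{Theorem}\label{single}
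For any Borel set $A$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\sup_\epsilon\epsilon^{-1}\int_{Q_t}V_\xi m_\epsilon<\infty$ for all $t<T$;
\item[(b)] equation (\ref{bal}) has a solution $(m',\mu')$ with $m'=0$ a.e.\ on $A$;
\item[(c)] there exists a strict solution.
\end{enumerate}
In this case, let $(m,\kappa)$ be the canonical pair. Every pair as in (b) satisfies $\mu'(Q_t)\geq\kappa(Q_t)$ for all $t<T$, and equality for all $t$ holds only for $(m',\mu')=(m,\kappa)$.
\end{Theorem}

\begin{proof}
Since $a_n=n\xi$ for every trajectory, the monotonicity of $\theta$ gives $\sigma_n^\epsilon\geq\sigma_n$ for all $n$ and $\epsilon$. Also $\sigma_n^\epsilon\to\sigma_n$. Hence $\E N_t^\epsilon\leq\E N_t$ and, by Fatou's lemma, $\E N^\epsilon_t\to\E N_t$. As $\E N_t^\epsilon=\epsilon^{-1}\int_{Q_t}V_\xi m_\epsilon$, Theorem \ref{limit} shows that (a) and (c) are equivalent. Clearly (c) implies (b).

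Assume (b), and let $(\sigma'_n)$ be the trajectory given by Lemma \ref{super}. It spends no time in $A$, so $\sigma'_{n+1}\leq\theta(A,n\xi,\sigma_n')$. By induction $\sigma'_n\leq\sigma_n$, and therefore
\[
\mu'(Q_t)\geq\E N_t'\geq\E N_t=\kappa(Q_t).
\]
This proves (c) and the inequality. Equality for all $t$ forces $\sigma_n'=\sigma_n$ for all $n$. Then $m'=m$ and $\mu'\geq\kappa$, hence $\mu'=\kappa$.
\end{proof}

The next result applies to every set allowed in the single jump case of \cite{B}.

\begin{Prop}\label{finite}
Assume that Hypothesis \ref{h1} holds with $u\in L^2(H^2)\cap H^1(L^2)$. Then the canonical trajectory has finitely many jumps almost surely, and $m_\epsilon(t)\to m(t)$ in $L^1$ for every $t\in[0,T]$. If $m_0$ is bounded, then $m$ is a strict solution and $m\in L^\infty(L^2)$.
\end{Prop}

\begin{proof}
Assume first that $m_0\leq c$, and set $n_\epsilon=\E N^\epsilon_T<\infty$. Let $m_{\epsilon,n}(t)$ be the density of $X_t^\epsilon$ on the event $\{N^\epsilon_t=n\}$. There $X_t^\epsilon=B_t+n\xi$, so $m_{\epsilon,n}\leq c$. Thus
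\[
\int_{\T}m_\epsilon(t)^2\leq2\sum_{n\geq0}\sum_{l\leq n}\int_{\T}m_{\epsilon,n}(t)m_{\epsilon,l}(t)\leq2c\sum_{n\geq0}(n+1)\PP(N_t^\epsilon=n)\leq2c(1+n_\epsilon).
\]
Testing (\ref{pen}) with $u$ gives
\[
n_\epsilon\leq\int_{\T}\big(u(0)m_0-u(T)m_\epsilon(T)\big)+\int_Q(\partial_tu+\nu\Delta u)m_\epsilon\leq C(1+n_\epsilon)^{1/2}.
\]
Hence $(n_\epsilon)$ is bounded, $\E N_T<\infty$, and $(m_\epsilon)$ is bounded in $L^\infty(L^2)$. For a general $m_0$, the law of $B$ is absolutely continuous with respect to its law for $m_0=1$, so $N_T<\infty$ almost surely. We conclude with Theorem \ref{limit}.
\end{proof}

\part{Variational solutions}

We now return to Definition \ref{defvar}. In this part $K$ is any finite set and $m_0\in L^2(\T)$.

\section{The jump measures of a variational solution}

The following theorem needs no regularity or separation of the sets $A_\xi$. We first represent $L_m$ by finitely additive measures. We then discard the part of these measures which concentrates on sets of small capacity, in the manner of the biting lemma \cite{BC}. The capacity is defined in Appendix \ref{appH}.

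\begin{Theorem}\label{support}
Under Hypothesis \ref{h1}, every variational solution is a relaxed solution. In particular it is the density of an admissible trajectory.
\end{Theorem}

\begin{proof}
\emph{Step 1: a representation of $L_m$.} For $w\in H$ set $\ell(w)=L_m((T-t)w)$. This is a continuous linear form on $H$. It is non-negative when $D_\xi w\geq0$ a.e.\ on $A_\xi$ for every $\xi$. For $f=(f_\xi)\in L^\infty(Q)^K$ define
\[
p(f)=\inf\{\ell(w):w\in H,\ D_\xi w\geq f_\xi\text{ a.e.\ on }A_\xi\text{ for every }\xi\}.
\]
The function $-\|f\|_\infty u$ is a competitor, and every competitor $w$ satisfies $\ell(w-\|f\|_\infty u)\geq0$. Hence $p$ is finite. It is also sublinear. By the Hahn-Banach theorem there are linear forms $\Lambda_\xi$ on $L^\infty(Q)$ with $\sum_\xi\Lambda_\xi(f_\xi)\leq p(f)$ for all $f$.

If $f_\xi\leq0$ a.e.\ on $A_\xi$ for every $\xi$, then $p(f)\leq0$. So $\Lambda_\xi$ is non-negative and vanishes on the functions which are zero a.e.\ on $A_\xi$. Applying the domination to $f_\xi=\pm D_\xi w$ gives
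\begin{equation}\label{HB}
\ell(w)=\sum_\xi\Lambda_\xi(D_\xi w)\quad\text{for all }w\in H\cap L^\infty .
\end{equation}

\emph{Step 2: removing the singular part.} Write $\Lambda=\sum_\xi\Lambda_\xi$ and $\Lambda(S)=\Lambda(\1_S)$, and let $\omega(r)=\sup\{\Lambda(S):\capa S\leq r\}$. Choose Borel sets $S_j$ with $\capa S_j\to0$ and $\Lambda(S_j)\to\omega(0^+)$. For every Borel set $S$,
\[
\Lambda(S\setminus S_j)=\Lambda(S\cup S_j)-\Lambda(S_j)\leq\omega(\capa S+\capa S_j)-\Lambda(S_j).
\]
By (\ref{cheb}), for $f\in H$ with $|f|\leq1$ and $\eta>0$, we deduce
\[
\Lambda(|f|\1_{S_j^c})\leq\eta\Lambda(1)+\omega\big(C\eta^{-2}\|f\|_H^2+\capa S_j\big)-\Lambda(S_j).
\]
Consequently
\begin{equation}\label{bite}
\Lambda(|f|\1_{S_j^c})\to0\quad\text{as }j^{-1}+\|f\|_H\to0\text{ with }|f|\leq1 .
\end{equation}
After extracting a subsequence, there are finite non-negative measures $\bar\mu_\xi$ on $[0,T]\times\T$ such that $\Lambda_\xi(\zeta\1_{S_j^c})\to\int\zeta\,d\bar\mu_\xi$ for all continuous $\zeta$.

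\emph{Step 3: the equation.} Let $\Theta_j$ be the function given by Lemma \ref{test} for the set $S_j\cup\bigcup_\xi(S_j+\xi)$. Then $0\leq\Theta_j\leq1$ and $\Theta_j\to1$ in $H$. Moreover $\Theta_j$ and all the $\Theta_j(\cdot+\xi)$ vanish a.e.\ on $S_j$. For smooth $w$, (\ref{HB}) and (\ref{bite}) give
\[
\ell(w)=\lim_j\ell(\Theta_jw)=\lim_j\sum_\xi\Lambda_\xi\big(\1_{S_j^c}D_\xi(\Theta_jw)\big)=\sum_\xi\int D_\xi w\,d\bar\mu_\xi .
\]
Thus (\ref{bal}) holds with $\mu_\xi=(T-t)^{-1}\bar\mu_\xi|_Q$.

\emph{Step 4: the support.} Fix $\xi$, and let $\varphi$ and $\varphi_l$ be given by Lemma \ref{test} for $S=A_\xi$. Since $\varphi=0$ a.e.\ on $A_\xi$, we have $\Lambda_\xi(\varphi\1_{S_j^c})=0$. Since $\varphi_l$ is continuous and $\varphi_l\geq\varphi$,
\[
\int_Q\varphi\,d\bar\mu_\xi\leq\int\varphi_l\,d\bar\mu_\xi=\lim_j\Lambda_\xi\big((\varphi_l-\varphi)\1_{S_j^c}\big).
\]
The right hand side tends to $0$ as $l\to\infty$, by (\ref{bite}). Hence $\mu_\xi$ is carried by $\{\varphi=0\}=A_\xi^*$.
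\end{proof}

\section{Existence of variational solutions}

We begin with an a priori estimate. It applies to every trajectory such that, almost surely,
\begin{equation}\label{inZ}
\sigma_n\in Z(A_{\xi_n},a_{n-1})\quad\text{whenever }n\geq1\text{ and }\sigma_n<T .
\end{equation}
The penalized trajectories satisfy (\ref{inZ}). By Lemma \ref{paths}(ii), so does any trajectory whose jumps of type $\xi$ start from $A_\xi^*$.

\begin{Prop}\label{estimate}
Assume Hypothesis \ref{h2}. For any trajectory satisfying (\ref{inZ}), the density $m$ satisfies (\ref{VI}), and
\[
\E N_T\leq C,\qquad\|m\|_{L^2(H^1)}\leq C\|m_0\|_{L^2}.
\]
The constant $C$ depends only on $\nu$, $T$, $d$, $\#K$ and the modulus of continuity of $u$.
\end{Prop}

\begin{proof}
Choose $\delta>0$ such that $|u(t,x)-u(s,y)|\leq1/4$ when $|t-s|\leq\delta$ and $|x-y|\leq\delta$. Set $\rho_0=0$ and
\[
\rho_{i+1}=\min\big(\rho_i+\delta,\ \inf\{t>\rho_i:|W_t-W_{\rho_i}|\geq\delta\}\big).
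\]
By (\ref{inZ}) and the continuity of $u$, we have $D_{\xi_n}u\leq-1$ at the starting point of the $n$-th jump. If this jump occurs in $[\rho_i,\rho_{i+1})$, it follows that
\[
u(\rho_i,B_{\rho_i}+a_n)\leq u(\rho_i,B_{\rho_i}+a_{n-1})-1/2 .
\]
Hence $N_T\leq\bar N:=2(\max u-\min u)\,\#\{i:\rho_i<T\}$. The variable $\bar N$ depends only on $W$. It has exponential tails, because $\PP(\rho_i<T)\leq e^T(\E e^{-\rho_1})^i$. In particular $\E N_T\leq C$.

Let $w\in H_0$ be smooth and let $a\in\T$. We apply the Cauchy-Schwarz inequality in $B_0$, then in $W$, and we use Lemma \ref{maximal}. This gives
\begin{align*}
\E\Big[\1_{\bar N\geq n}\sup_t|w(t,B_t+a)|\Big]
&\leq\|m_0\|_{L^2}\,\E\Big[\1_{\bar N\geq n}\big\|\sup_t|w(t,\cdot+W_t)|\big\|_{L^2}\Big]\\
&\leq C\|m_0\|_{L^2}\,\PP(\bar N\geq n)^{1/2}\|w\|_H .
\end{align*}
Each of $a_{n-1}$ and $a_n$ takes at most $(n+1)^{\#K}$ values. Summing over these values and over $n$, we obtain
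\begin{equation}\label{dual}
\sum_\xi\int|D_\xi w|\,d\kappa_\xi\leq C\|m_0\|_{L^2}\|w\|_H .
\end{equation}
By It\^o's formula, $L_m(w)=\sum_\xi\int D_\xi w\,d\kappa_\xi$. For smooth $f$, let $w\in H_0$ solve $-\partial_tw-\nu\Delta w=f$. Then $|\int_Qfm|\leq C\|m_0\|_{L^2}\|f\|_{L^2(H^{-1})}$, which is the bound on $m$.

Finally let $w\in H_0$ be as in (\ref{VI}). Choose smooth $w_j\in H_0$ with $\sum_j\|w_j-w\|_H<\infty$, and let $\tilde w$ be as in Lemma \ref{maximal}. By (\ref{dual}), $L_m(w)=\sum_\xi\int D_\xi\tilde w\,d\kappa_\xi$. Fix $a$ and $\xi$. Almost surely, $t\mapsto D_\xi\tilde w(t,B_t+a)$ is continuous, and it is non-negative for a.e.\ $t$ such that $(t,B_t+a)\in A_\xi$. It is therefore non-negative on $Z(A_\xi,a)$. The $a_n$ take countably many values, so (\ref{inZ}) gives $L_m(w)\geq0$.
\end{proof}

\begin{Theorem}\label{existence}
Assume Hypothesis \ref{h2}. The variational solutions are exactly the densities of the admissible trajectories. The family $(m_\epsilon)$ is bounded in $L^2(H^1)$, and each of its weak limit points as $\epsilon\to0$ is a variational solution.
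\end{Theorem}

\begin{proof}
The first statement combines Theorem \ref{support} and Proposition \ref{estimate}. The same proposition shows that $m_\epsilon$ is bounded in $L^2(H^1)$, satisfies (\ref{VI}), and satisfies $\sum_\xi\int_QV_\xi m_\epsilon=\epsilon\,\E N^\epsilon_T\leq C\epsilon$. We then pass to the weak limit.
\end{proof}

\section{Uniqueness of variational solutions}

\subsection{The criterion}
We can now prove our main result.

\begin{Theorem}\label{main}
Assume Hypotheses \ref{h1} and \ref{h3}, and consider the condition
\begin{equation}\label{crit}
\text{the canonical trajectory almost surely never lands in }\Gamma .
\end{equation}
\begin{enumerate}
\item[(i)] If (\ref{crit}) holds, any variational solution is the canonical density $m$. In particular there is at most one.
\item[(ii)] If Hypothesis \ref{h2} holds, then $m$ is a variational solution and $m_\epsilon\to m$ weakly in $L^2(H^1)$. It is the only variational solution if and only if (\ref{crit}) holds.
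\end{enumerate}
\end{Theorem}

\begin{proof}
Point (i) follows from Theorem \ref{support} and Lemma \ref{ident}(b). The first sentence of (ii) follows from Proposition \ref{estimate} and Theorems \ref{limit} and \ref{existence}.

Assume now that Hypothesis \ref{h2} holds and that (\ref{crit}) fails. There are $n\geq1$ and $\xi\in K$ such that, with positive probability, the $n$-th jump lands in $A_\xi^-\setminus A_\xi^+$. On this event we insert a jump $\xi$ at time $\sigma_n$, just after the $n$-th one, and then resume the rule (\ref{can}). By Proposition \ref{estimate} the new trajectory has a finite expected number of jumps. It is admissible, so its density $m'$ is a variational solution. Its jump measure $\kappa'_\xi$ charges $A_\xi^-\setminus A_\xi^+$, while $\kappa_\xi$ does not. By Hypothesis \ref{h3}, the finite signed measure $\gamma=\sum_{\zeta\in K}(\kappa'_\zeta-\kappa_\zeta)$ is not zero. It is carried by $F=\cup_\zeta A_\zeta^*$.

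Define $J:F\to Q$ by $J(t,x)=(t,x+\zeta)$ on $A_\zeta^*$. The closed set $\{D_\zeta u\leq-1\}$ contains $A_\zeta$ up to a null set, so it contains $A_\zeta^*$. Thus $u\circ J\leq u-1$ on $F$. Suppose that $m'=m$. Then (\ref{bal}) shows that the image of $\gamma$ under $J$ is $\gamma$. So if $\gamma$ is carried by $\{u\leq c\}$, it is also carried by $\{u\leq c-1\}$. As $u$ is bounded, $\gamma=0$, which is a contradiction.
\end{proof}

\subsection{Sets for which uniqueness holds}
Case (c) below contains the decreasing sets left open in \cite{B}. Case (b) contains the sets which lie locally on one side of a graph $x_1=g(t,x_2,\dots,x_d)$, with $g$ Lipschitz in space and $\frac12$-H\"older in time. Case (d) involves no regularity at all.

\begin{Cor}\label{cases}
Assume Hypotheses \ref{h1} and \ref{h3}. Condition (\ref{crit}) holds, and there is at most one variational solution, in each of the following cases:
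\begin{enumerate}
\item[(a)] $A_\xi^-\subset A_\xi^+$ for every $\xi$, which is true if every $A_\xi$ is non-decreasing in time;
\item[(b)] for every $\xi$ and every $(t,x)\in\overline{A_\xi}\cap Q$,
\[
\limsup_{r\to0}r^{-d-2}\big|A_\xi\cap\big((t,t+r^2)\times\{y:|y-x|<r\}\big)\big|>0;
\]
\item[(c)] $A_\xi^+\cap\{t>0\}\subset A_\xi^-$ for every $\xi$, which is true if every $A_\xi$ is non-increasing in time;
\item[(d)] $(\overline{A_\xi}+\xi)\cap\overline A=\emptyset$ for every $\xi$.
\end{enumerate}
\end{Cor}

\begin{proof}
The inclusions for monotone sets follow by comparing $\1_{A_\xi}(t+s,x+W_s)$ with $\1_{A_\xi}(t-s,x+W_s)$. In case (a), $\Gamma$ is empty. In case (d), no jump lands in $\overline A\supset\Gamma$.

In case (b), the Gaussian lower bound on the heat kernel gives $\E\int_0^{r^2}\1_{A_\xi}(t+s,x+W_s)\,ds\geq cr^2$ along a sequence $r\to0$, for some $c>0$. The integral is at most $r^2$, so it is positive with probability at least $c$. By Blumenthal's law $(t,x)\in A_\xi^+$, and we are in case (a).

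In case (c), suppose that the $n$-th jump lands in $A_\xi^-\setminus A_\xi^+$ at time $t=\sigma_n$. Then $t>0$. By Lemma \ref{paths}(i) and (ii), $t\in Z(A_\xi,a_n)$ and $\theta(A_\xi,a_n,t)>t$. Let $l\geq1$ be the first index with $\sigma_l=t$. The path $B+a_{l-1}$ spends no time in $A$ during the non-empty interval $(\sigma_{l-1},t)$. By Lemma \ref{paths}(iii), the $l$-th jump does not start from $A^-_{\xi_l}$. But it starts from $A^+_{\xi_l}$, which contradicts (c).
\end{proof}

\subsection{A counterexample to the conjecture}
Uniqueness can fail when one piece of $A$ opens at the instant when another one closes.

\begin{Prop}\label{counter}
Let $K=\{\xi\}$, and let $E$ be a closed ball such that $E$, $E+\xi$ and $E+2\xi$ are pairwise disjoint. Let $0<t_1<t_2<T$, $m_0=1$ and
\[
A=\big([0,t_1]\times(E+\xi)\big)\cup\big([t_1,t_2]\times E\big).
\]
There is a smooth $u$ with $u(T)=0$ and $D_\xi u=-1$ on $A$, and there are at least two variational solutions.
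\end{Prop}

\begin{proof}
Take $u$ equal to $2$, $1$ and $0$ on $E$, $E+\xi$ and $E+2\xi$ respectively for $t\leq t_2$. With positive probability, $B$ stays in the interior of $E$ during $[0,t_1]$. The first canonical jump then occurs at time $t_1$ and lands in $\{t_1\}\times(E+\xi)\subset A^-\setminus A^+$. Theorem \ref{main}(ii) applies.
\end{proof}

In the limit of (\ref{pen}), the particles which leave $E$ at time $t_1$ stop in $E+\xi$. In a second solution they go on to $E+2\xi$. The test functions cannot rule this out, because they are continuous in time with values in $L^2$.

\begin{Rem}
This set is a disjoint union of two closed cylinders. The Lipschitz condition in \cite[Theorem 1.3]{B} must therefore be understood as excluding faces of the form $\{t=\text{constant}\}$.
\end{Rem}

\section{Remarks on the hypotheses}

Our first example concerns Hypothesis \ref{h3}.

\begin{Prop}
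There are two jumps, with disjoint sets $A_\xi$ and $A_{\xi'}$ satisfying Hypothesis \ref{h2}, and a bounded $m_0$, such that $(m_\epsilon)$ has no weak limit in $L^2(Q)$. In particular there are several variational solutions.
\end{Prop}

\begin{proof}
Let $E$ be a closed ball of radius $2r$ such that $E$, $E+\xi$ and $E+\xi'$ are pairwise disjoint. Let $m_0$ be uniform on the concentric ball of radius $r$. Set $s_n=T/(n+2)!$ for $n\geq0$, and
\[
I=\bigcup_{n\text{ even}}[s_{n+1},s_n),\qquad V_\xi=\1_{I\times E},\qquad V_{\xi'}=\1_{([0,s_0)\setminus I)\times E}.
\]
Hypothesis \ref{h2} holds with $u=1$ on $E$ and $u=0$ on the two other balls.

Fix $t_0\in(0,s_0)$ such that $\sup_{t\leq t_0}|W_t|<r$ with probability at least $3/4$. On this event the penalized particle makes at most one jump before $t_0$, at an exponential time of mean $\epsilon$. For $\epsilon_n=\sqrt{s_ns_{n+1}}$, this time belongs to $[s_{n+1},s_n)$ with probability tending to $1$. So, uniformly for $t\in[t_0/2,t_0]$, the mass $\int_{E+\xi}m_{\epsilon_n}(t)$ is at least $3/4-o(1)$ for even $n$ and at most $1/4+o(1)$ for odd $n$. The last statement follows from Theorem \ref{existence}.
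\end{proof}

The second example explains why we use Hypothesis \ref{h2} for existence.

\begin{Prop}\label{noexist}
Let $d\geq3$. There exist a jump $\xi$, a set $A$, a density $m_0\in L^2$ and a bounded $u\in L^2(H^2)\cap H^1(L^2)$, with $u(T)=0$ and $D_\xi u=-1$ on $A$, such that $\|m_\epsilon\|_{L^2(H^1)}\to\infty$ and there is no variational solution.
\end{Prop}

\begin{proof}
Let $\xi=(\alpha,0,\dots,0)$ with $\alpha$ irrational. For $n\geq1$ and $0\leq j\leq n$, let $E_{n,j}$ be the closed ball of radius $r_n$ centered at $(j\alpha,2^{-n-1},0,\dots,0)$. We write $\lambda E_{n,j}$ for the concentric ball of radius $\lambda r_n$. Choose the radii so small that the balls $2E_{n,j}$ are pairwise disjoint, $2r_1^2<T$, $r_{n+1}\leq r_n/2$ and $\sum_nn^2r_n^{d-2}<\infty$. Set
\[
s_n=\frac{r_n^2}{3n},\qquad I_{n,j}=[(3j+1)s_n,(3j+2)s_n],\qquad A=\bigcup_{n\geq1}\bigcup_{j<n}I_{n,j}\times E_{n,j}.
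\]
Let $u$ be the sum, over $n\geq1$ and $j<n$, of standard cutoff functions equal to $1$ on $I_{n,j}\times E_{n,j}$ and supported in $(3js_n,(3j+3)s_n)\times2E_{n,j}$. Then $0\leq u\leq1$, $u(T)=0$ and $D_\xi u=-1$ on $A$. Moreover
\[
\|\partial_tu\|_{L^2}^2+\|u\|_{L^2(H^2)}^2\leq C\sum_nn\,r_n^d/s_n=3C\sum_nn^2r_n^{d-2}<\infty .
\]

Let $m_0=c\sum_nn^{-3/2}r_n^{-d/2}\sum_{j<n}\1_{\frac12E_{n,j}}$, where $c$ is a normalizing constant. This function belongs to $L^2$, since $\sum_nn^{-2}<\infty$. Consider the event that $B_0\in\cup_{j<n}\frac12E_{n,j}$ and $\sup_{t\leq2r_n^2}|W_t|<r_n/2$. By Brownian scaling its probability is $c'n^{-1/2}r_n^{d/2}$, with $c'>0$ independent of $n$. On this event the canonical particle moves from each ball to the next, and it lies in $E_{n,n}$ for all $t\in(r_n^2,2r_n^2)$. For such $t$, the H\"older and Sobolev inequalities give
\[
c'n^{-1/2}r_n^{d/2}\leq\int_{E_{n,n}}m(t)\leq Cr_n^{d/2+1}\|m(t)\|_{H^1}.
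\]
These time intervals are disjoint, so $\|m\|^2_{L^2(H^1)}\geq c''\sum_n1/n=\infty$.

By Proposition \ref{finite}, $m_\epsilon\to m$ in $L^1(Q)$, hence $\|m_\epsilon\|_{L^2(H^1)}\to\infty$. A jump at a positive time lands in some $I_{n,j}\times E_{n,j+1}$, which does not meet $\overline A$. So (\ref{crit}) holds, and by Theorem \ref{main}(i) a variational solution would be equal to $m$.
\end{proof}

\begin{Rem}
This example satisfies \cite[Hypothesis 1]{B}. Hence the estimate and the existence result \cite[Lemma 1.2 and Theorem 1.2]{B} do not hold in the generality stated there. Proposition \ref{estimate} and Theorem \ref{existence} replace them when $u$ is continuous. We do not know whether the assumption of \cite{B} suffices for the existence of a variational solution when $m_0$ is bounded.
\end{Rem}

\appendix

\section{Results on Brownian trajectories}

We use the optional section theorem \cite[Chapter IV]{DM} in the following form. If an optional set is non-empty with positive probability, then it contains the graph of a stopping time which is finite with positive probability.

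\begin{Lemma}\label{paths}
Let $S,S'\subset Q$ be Borel sets and let $a,a'\in\T$.
\begin{enumerate}
\item[(i)] Let $\sigma$ be a stopping time. Almost surely on $\{\sigma<T\}$, $\theta(S,a,\sigma)=\sigma$ if and only if $(\sigma,B_\sigma+a)\in S^+$.
\item[(ii)] Almost surely, every $t<T$ such that $(t,B_t+a)\in S^*$ belongs to $Z(S,a)$.
\item[(iii)] Almost surely, the following holds for every $t\in Z(S',a')\cap(0,T)$ with $\theta(S',a',t)>t$. If $(t,B_t+a)\in S^-$, then $\int_s^t\1_S(r,B_r+a)\,dr>0$ for all $s\in[0,t)$.
\end{enumerate}
\end{Lemma}

We apply this lemma with the random translations $a_n$. This is legitimate because they take countably many values.

\begin{proof}
Point (i) is the strong Markov property together with Blumenthal's law. Points (ii) and (iii) depend only on the law of $B$. By absolute continuity we may assume that $B_0$ is uniform. Then $\hat B_s=B_{T-s}$ is again a Brownian motion with uniform initial law, and this reversal exchanges the roles of $S^+$ and $S^-$.

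Let $r\in[0,T)$ be rational. The set $\{t\in[r,\theta(S,a,r)):(t,B_t+a)\in S^+\}$ is optional. By (i), a stopping time $\sigma$ with graph in this set satisfies $\theta(S,a,\sigma)=\sigma<\theta(S,a,r)$ almost surely where it is finite. This is impossible since $\sigma\geq r$. So the set is almost surely empty. Every $t\in[0,T)\setminus Z(S,a)$ belongs to one of the intervals $[r,\theta(S,a,r))$, which proves (ii) for $S^+$. Time reversal gives (ii) for $S^-$.

Let $t$ be as in (iii), and pick a rational $r\in(t,\theta(S',a',t))$. Then $T-t$ is the penetration time after $T-r$ of $\hat B+a'$ into the time reversal of $S'$. This is one of countably many stopping times of $\hat B$, and we apply (i) to $\hat B$ at these times.
\end{proof}

The next lemma is a superposition principle of the kind proved by Kurtz and Stockbridge \cite{KS} for singular martingale problems. We give a direct proof, following the regularization scheme of \cite{F}.

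\begin{Lemma}\label{super}
Let $(m,\mu)$ solve (\ref{bal}). There exists a trajectory whose density is $m(t)$ for a.e.\ $t$ and whose jump measures satisfy $\kappa_\xi\leq\mu_\xi$.
\end{Lemma}

\begin{proof}
Let $P_t=e^{t\nu\Delta}$ and let $g_t$ be its kernel. Testing (\ref{bal}) with solutions of the backward heat equation gives, for a.e.\ $t$,
\[
m(t,x)=P_tm_0(x)+\sum_\xi\int_{[0,t)\times\T}\big(g_{t-s}(x-y-\xi)-g_{t-s}(x-y)\big)\,\mu_\xi(ds,dy).
\]
In particular $m(t)$ has mass $1$. Let $\eta$ be a smooth probability density supported in $(\delta,2\delta)$, and set
\begin{align*}
\mu^\delta_\xi(t,x)&=\int\eta(t-s)\,g_{t-s}(x-y)\,\mu_\xi(ds,dy),\\
m^\delta(t)&=\int_0^t\eta(s)P_sm(t-s)\,ds+\Big(\int_t^\infty\eta\Big)P_tm_0 .
\end{align*}
By the semigroup property, $(m^\delta,\mu^\delta)$ satisfies the same Duhamel formula as $(m,\mu)$. The functions $\mu_\xi^\delta$ are bounded and vanish for $t\leq\delta$, while $m^\delta$ is bounded below by a positive constant for $t\geq\delta$. So $m^\delta$ solves (\ref{pen}) with $\epsilon=1$ and the bounded rates $\mu^\delta_\xi/m^\delta$. It is the density of the corresponding trajectory (\ref{pentraj}), whose jump measures are the $\mu^\delta_\xi$. As $\delta\to0$, $m^\delta\to m$ in $L^1(Q)$ and $\mu_\xi^\delta\to\mu_\xi$ vaguely on $Q$.

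The law of $(B_0,W)$ does not depend on $\delta$, and the sequence $(\sigma_n^\delta,\xi_n^\delta)_{n\geq1}$ lies in the compact space $([0,T]\times K)^{\mathbb N}$. By the theorems of Prokhorov and Skorokhod, we may assume that all these variables converge almost surely along a subsequence. The variables $B_0$, $W_r$ and $(r-\sigma_n)^+\1_{\xi_n=\xi}$, for $r\leq s$, are continuous functions of these data. They are independent of the increments of $W$ after time $s$ for each $\delta$, hence also in the limit. With the usual augmentation of the filtration that they generate, the limit is a trajectory.

Fatou's lemma gives $\int\zeta\,d\kappa_\xi\leq\int\zeta\,d\mu_\xi$ for every non-negative $\zeta\in C_c(Q)$. So $\kappa_\xi\leq\mu_\xi$, and $\E N_t<\infty$ for $t<T$. If $t<T$ is not an atom of any $\sigma_n$, then $X_t^\delta\to X_t$ almost surely. Hence $X_t$ has density $m(t)$ for a.e.\ $t$.
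\end{proof}

\section{Some results on the space $H$}\label{appH}

In this appendix $B_0$ is uniform on $\T$, and $C$ depends only on $\nu$, $T$ and $d$. For a Borel set $S\subset Q$ we define
\[
\capa S=\PP\Big(\int_0^T\1_S(t,B_t)\,dt>0\Big).
\]
This quantity is monotone, subadditive, invariant under translations in space and insensitive to null sets. It is a variant of the parabolic capacity, whose link with $H$ is due to Pierre \cite{P}. The first lemma is a standard consequence of the forward-backward decomposition of Lyons and Zheng \cite{LZ}.

\begin{Lemma}\label{maximal}
For smooth $w$ we have $\E\sup_{t\leq T}|w(t,B_t)|^2\leq C\|w\|_H^2$.

Let $w\in H$, let $w_j$ be smooth with $\sum_j\|w_j-w\|_H<\infty$, and set $\tilde w=\limsup_jw_j$. Then $\tilde w=w$ a.e. For each $a\in\T$, almost surely, $w_j(t,B_t+a)\to\tilde w(t,B_t+a)$ uniformly in $t$. Finally, for $\eta>0$,
\begin{equation}\label{cheb}
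\capa\{|w|>\eta\}\leq C\eta^{-2}\|w\|_H^2 .
\end{equation}
\end{Lemma}

By absolute continuity, the almost sure statement remains true for any initial density.

\begin{proof}
For smooth $w$, write $\partial_tw+\nu\Delta w=g+\dv F$ with $g$ and $F$ smooth and $\|g\|_{L^2}+\|F\|_{L^2}\leq C\|w\|_H$. It\^o's formula reads
\[
w(t,B_t)=w(0,B_0)+\int_0^t\nabla w(s,B_s)\cdot dW_s+\int_0^t(g+\dv F)(s,B_s)\,ds .
\]
Let $\hat B_s=B_{T-s}$ and $\hat W_s=W_{T-s}-W_T$. Comparing left and right Riemann sums gives
\[
2\nu\int_0^t\dv F(s,B_s)\,ds=-\int_0^tF(s,B_s)\cdot dW_s-\int_{T-t}^TF(T-s,\hat B_s)\cdot d\hat W_s .
\]
The last term is an It\^o integral for the Brownian motion $\hat B$. Each $B_s$ is uniform, so Doob's inequality gives the first claim.

We apply this claim to $w_{j+1}-w_j$ and to its translates, which gives the uniform convergence. The inequality then extends to $\tilde w$, and (\ref{cheb}) follows from Chebyshev's inequality.
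\end{proof}

The solution of the heat equation killed on $S$ need not belong to $H$, because its time derivative contains a measure. In the product of a forward and a backward solution these measures cancel. This is the identity which gives the continuity equation in Schr\"odinger's problem \cite{L}. We use it here to build test functions.

\begin{Lemma}\label{test}
For every Borel set $S\subset Q$ there is a Borel function $\varphi:Q\to[0,1]$ which belongs to $H$ and has the following properties:
\begin{enumerate}
\item[(i)] $\varphi=0$ a.e.\ on $S$, and $\{\varphi=0\}=S^*$;
\item[(ii)] $\|1-\varphi\|_H^2\leq C\capa S$;
\item[(iii)] there are functions $\varphi_l\in H\cap C([0,T]\times\T)$ with $\varphi\leq\varphi_l\leq1$ everywhere on $Q$ and $\varphi_l\to\varphi$ in $H$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $e_\epsilon$ and $\hat e_\epsilon$ solve
\[
\begin{cases}
-\partial_te_\epsilon-\nu\Delta e_\epsilon+\epsilon^{-1}\1_Se_\epsilon=1-e_\epsilon,&e_\epsilon(T)=1,\\
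\phantom{-}\partial_t\hat e_\epsilon-\nu\Delta\hat e_\epsilon+\epsilon^{-1}\1_S\hat e_\epsilon=1-\hat e_\epsilon,&\hat e_\epsilon(0)=1 .
\end{cases}
\]
These functions are continuous on $[0,T]\times\T$ and belong to $L^2(H^2)\cap H^1(L^2)$. Let $\mathcal E$ be an exponential variable of mean $1$, independent of $W$. The Feynman-Kac formula gives
\[
e_\epsilon(t,x)=\E\exp\Big(-\frac1\epsilon\int_0^{\mathcal E\wedge(T-t)}\1_S(t+s,x+W_s)\,ds\Big).
\]
So $0\leq e_\epsilon\leq1$, and as $\epsilon\downarrow0$, $e_\epsilon$ decreases to the probability $e(t,x)$ that this integral vanishes. On $Q$, the function $e$ is zero exactly on $S^+$. In the same way, $\hat e_\epsilon$ decreases to a function $\hat e$ which is zero exactly on $S^-$. We set $\varphi=e\hat e$.

The function $q=1-e_\epsilon$ satisfies
\[
-\partial_tq-\nu\Delta q+q=\epsilon^{-1}\1_Se_\epsilon,\qquad q(T)=0 .
\]
By the formula above, $\int_{\T}q(t)\leq\capa S$ for every $t$. Integrating the equation gives $\epsilon^{-1}\int_Se_\epsilon\leq(1+T)\capa S$. Hence $e=0$ a.e.\ on $S$, and (i) is proved. Multiplying the equation by $q$, which lies in $[0,1]$, gives
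\[
\int_Q\big(\nu|\nabla q|^2+q^2\big)\leq(1+T)\capa S .
\]
By time reversal the same bound holds for $1-\hat e_\epsilon$.

In the time derivative of the product, the terms in $\epsilon^{-1}$ cancel:
\[
\partial_t(e_\epsilon\hat e_\epsilon)=\nu\dv(e_\epsilon\nabla\hat e_\epsilon-\hat e_\epsilon\nabla e_\epsilon)+e_\epsilon-\hat e_\epsilon .
\]
Therefore $\|1-e_\epsilon\hat e_\epsilon\|_H^2\leq C\capa S$. It follows that $e_\epsilon\hat e_\epsilon\to\varphi$ weakly in $H$, and that (ii) holds. By Mazur's lemma, suitable convex combinations $\varphi_l$ of the functions $e_\epsilon\hat e_\epsilon$ satisfy (iii).
\end{proof}

\end{document}
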